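\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\title{A classification of Priestley-type dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the dualities between partial orders and Priestley spaces which Caramello's method generates from an invariant of covers stable under pullback and composition. Finitary invariants give exactly eight, or four up to the treatment of the empty set, and one of these four appears to be new. All the others correspond to certain classes of compact Hausdorff spaces. We also show that disjunctively distributive lattices are dual to the ordered Stone spaces with continuous connected meets.
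\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine the range of the method introduced by Caramello \cite{OC12} for building dualities between categories of posets and categories of Priestley spaces. The method takes as input a category of coherent subcanonical sites and an invariant $C$ of covers. Its main result (section 4.3 of \cite{OC12}) is conditional: if the topologies are $C$-induced and $C$ satisfies a refinement condition, then the patch spectrum is a duality onto its extended image. Besides the classical duality \cite{Priestley}, this gives dualities for coherent posets, for meet-semilattices and for disjunctively distributive lattices. It does not tell us which other dualities can be obtained, and it describes the dual spaces by separation axioms which refer back to $C$.

We replace this sufficient condition by a classification. We assume that $C$ is stable under pullback. This holds in all the examples of \cite{OC12}, and without it every class of Priestley spaces would occur. Under the hypotheses of \cite{OC12} we prove a trichotomy (Theorem \ref{trichotomy}). Leaving aside the empty set, a site is recovered from its Priestley space as the clopen upper sets with a least element, or as all the clopen upper sets, or as the normal ones whose space of minimal points lies in a prescribed class of compact Hausdorff spaces.

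When $C$ is also closed under composition, no hypothesis remains to be checked and the classification is complete. Finitary invariants give \emph{exactly eight} dualities (Theorem \ref{eight}), in four pairs which differ only in the treatment of the empty set. Three pairs correspond to the examples above. The fourth, which cannot be told from the disjunctive one on finite structures, is a duality for \emph{normal} sites. Without finitarity there are at least continuum many dualities, and we parametrize all of them (Theorem \ref{all}). We also determine the invariants for which coherence can be dropped (Theorem \ref{noncoherent}). Finally, we show that disjunctively distributive lattices are dual to the ordered Stone spaces with continuous connected meets, with no separation axiom at all (Theorem \ref{hms}).

The closest earlier classification known to us is that of Chen \cite{Chen}, who shows that exactly four sound classes of joins contain $\omega$. His joins are specified by the shape of their index poset, so conditions such as disjointness do not arise there. Grothendieck topologies on a fixed poset are classified in \cite{Hemelaer}. Theorem \ref{hms} is modelled on the duality of Hofmann, Mislove and Stralka \cite{HMS}, which we use in its proof. The link between disjunctive theories and connected limits goes back to Diers and Johnstone \cite{Diers}, and a duality for Lawson compact algebraic L-domains, whose underlying spaces are among those of Theorem \ref{hms}, was recently given by Hou and Shen \cite{HouShen}.

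Section \ref{sites} sets up sites and invariants, and section \ref{class} contains the classification. Section \ref{beyond} concerns non-coherent sites. In section \ref{ex} we describe the resulting dualities concretely. We use the axiom of choice freely.

\section{Sites and invariants}\label{sites}

\subsection{Coherent sites}

Besides its Stone topology, a Priestley space $X$ carries the \emph{spectral topology} of open upper sets, whose specialization order is the given order. Open covers and connected components of a Priestley space will always refer to the spectral topology. Its compact open sets are the clopen upper sets. They form a lattice $D(X)$, and each of them is again a Priestley space. Every point lies above a minimal one, and the minimal points are the closed points of the spectral topology; we write $\Min X$ for the subspace which they form. A \emph{basis} of $X$ is a set $\cC\subseteq D(X)$ such that every member of $D(X)$ is a finite union of members of $\cC$.

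Let $(\cC,J)$ be a \emph{coherent site}, that is, a poset with a subcanonical Grothendieck topology whose theory of prime filters is coherent. The functor $A_p$ of \cite{OC12} sends it to the Priestley space $X$ of its $J$-prime filters. The poset $\cC$ becomes a basis of $X$, and a family covers $U\in\cC$ exactly when its union is $U$. By the Comparison Lemma, every basis of a Priestley space arises in this way. The morphisms of sites $\cC\to\cC'$ are the maps $U\mapsto f^{-1}(U)$, where $f:X'\to X$ is a Priestley morphism with $f^{-1}(\cC)\subseteq\cC'$ (cf.\ Lemma C2.3.8 of \cite{El}). We shall therefore write coherent sites as pairs $(X,\cC)$.

\subsection{Stable invariants}

The frames which concern us are spatial, so we regard an invariant as a property of a family of open sets, viewed as a cover of its union.

\begin{definition}
An \emph{invariant} is a class $C$ of indexed open covers of topological spaces, closed under homeomorphisms. A cover is \emph{$C$-refinable} if it has a refinement in $C$. A space is \emph{$C$-compact} if all its open covers are $C$-refinable. We say that $C$ is
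\begin{enumerate}[(i)]
\item \emph{stable} if it contains all one-member covers and is closed under inverse images along continuous maps;
\item \emph{transitive} if it is stable, and a cover is $C$-refinable whenever its restrictions to the members of some $C$-refinable cover are all $C$-refinable;
\item \emph{finitary} if every $C$-refinable finite cover of a Priestley space by clopen upper sets is the inverse image, along a Priestley morphism, of a $C$-refinable cover of a finite poset.
\end{enumerate}
\end{definition}

The empty space is $C$-compact if and only if the empty cover lies in $C$.

\begin{examples}\label{basic}
We define four invariants:
\begin{itemize}
\item $C_1$ consists of the covers with at most one member;
\item $C_2$ consists of the finite covers by pairwise disjoint sets;
\item $C_3$ consists of the finite covers such that any two points with a common upper bound (for specialization) lie in a common member;
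\item $C_4$ consists of all finite covers.
\end{itemize}
Let $C_i^+$ be $C_i$ with the empty cover removed. The examples of \cite{OC12} use $C_1^+$, $C_2$ and $C_4$.

All eight invariants are clearly transitive. To see that they are finitary, write a Priestley space $X$ as the cofiltered limit of its finite quotients. A finite cover by members of $D(X)$ is defined on all sufficiently fine quotients. For $i=1,4$ any of these will do. For $i=2$ we take one on which the disjoint refinement, whose members lie in $D(X)$, is also defined. For $i=3$, suppose that every such quotient contained a triple $x,y\leq z$ with $x,y$ in no common member. These finite sets of triples would have a non-empty limit, which would give such a triple in $X$.
\end{examples}

The first hypothesis of \cite{OC12}, that $J$ be $C$-induced, says that the covering families are those with a $C$-refinement made of elements of $\cC$. The second (cf.\ Theorem 3.25 of \cite{OC11}) says that a family in $\cC$ which has a $C$-refinement has one made of elements of $\cC$. We need only the following consequence of the two.

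\begin{definition}
A coherent site $(X,\cC)$ is a \emph{$C$-site} if
\begin{quote}
(H) \ a finite family in $\cC$ has its union in $\cC$ if and only if it is $C$-refinable as a cover of that union.
\end{quote}
We write $\cK_C$ for the category of $C$-sites and morphisms of sites, and $D_C(X)$ for the set of $C$-compact members of $D(X)$.
\end{definition}

Thus every category to which the method of \cite{OC12} applies, with invariant $C$, is a full subcategory of $\cK_C$.

\begin{proposition}\label{duality}
\begin{enumerate}[(i)]
\item If $(X,\cC)$ is a $C$-site then $\cC=D_C(X)$.
\item If $C$ is transitive then $(X,D_C(X))$ is a $C$-site whenever $D_C(X)$ is a basis. Hence $A_p$ is a duality between $\cK_C$ and the category of all Priestley spaces $X$ for which $D_C(X)$ is a basis, with the Priestley morphisms whose inverse images preserve $C$-compact clopen upper sets.
\end{enumerate}
\end{proposition}

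\begin{proof}
$(i)$ An open cover of $U\in\cC$ is refined by a finite family in $\cC$, which is $C$-refinable by (H). Conversely, a member of $D_C(X)$ is the union of a finite family in $\cC$. This family is $C$-refinable, so its union lies in $\cC$.

$(ii)$ One half of (H) is the definition of $C$-compactness. The other says that a space with a $C$-refinable cover by $C$-compact sets is $C$-compact, and this follows from transitivity.
\end{proof}

\subsection{Normal and clean spaces}

A Priestley space $U$ is \emph{rooted} if it has a least element. It is \emph{normal} if any two points with a common upper bound have a common lower bound; equivalently, if each point $u$ lies above a unique minimal point $r(u)$. In that case $\Min U$ is compact Hausdorff, and $r:U\to\Min U$ is a continuous retraction for the spectral topology (II.3.6--3.7 of \cite{stone}). We call $U$ \emph{clean} if it is normal and $\Min U$ is totally disconnected. The sets $\dn u$ and the fibres of $r$ are connected, so $U$ is clean if and only if each of its components has a least element.

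\begin{lemma}\label{normal}
Let $C$ be stable.
\begin{enumerate}[(i)]
\item A normal Priestley space $U$ is $C$-compact if and only if $\Min U$ is.
\item A non-empty closed subspace of a $C$-compact space is $C$-compact.
\item A normal Priestley space $U$ which is a union of clean sets $U_j\in D(U)$ is clean.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Given a cover of $\Min U$, pull it back along $r$, refine it and restrict to $\Min U$. Given a cover of $U$, restrict it to $\Min U$, refine it and pull back along $r$. The result refines the given cover, since $r^{-1}(A\cap\Min U)\subseteq A$ for every upper set $A$.

$(ii)$ Add the complement of the subspace to each member of a given cover, refine and restrict.

$(iii)$ The set $U_j\cap\Min U$ is open in $\Min U$ and is a subspace of $\Min U_j$. It is therefore locally compact and totally disconnected, and has a basis of compact open sets. So $\Min U$ has a basis of clopen sets.
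\end{proof}

Every compact Hausdorff space occurs as a space of minimal points, in the following strong sense.

\begin{proposition}\label{realize}
For every compact Hausdorff space $K$ there is a normal Priestley space $X_K$ with $\Min X_K\cong K$, which has a basis of normal sets $U$ such that each $\Min U$ is homeomorphic to a closed subspace of $K$.
\end{proposition}

\begin{proof}
Let $I$ be the set of pairs $i=(B_i,E_i)$ of subsets of $K$ with $B_i$ open, $E_i$ closed and $B_i\subseteq E_i$. For $p\in K$ put $F_p=\{i\mid p\in B_i\}$ and $F^p=\{i\mid p\in E_i\}$. The set
\[
\{(p,F)\mid F_p\subseteq F\subseteq F^p\}
\]
is closed in $K\times 2^I$. Since $K$ is Hausdorff, $F_p\subseteq F^q$ implies $p=q$. So this set projects homeomorphically onto a closed subset $X_K$ of $2^I$, which we order by inclusion. The resulting map $\pi:X_K\to K$ identifies comparable points, and so is continuous for the spectral topology too.

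For finite $I_0\subseteq I$, the sets $U=\{F\in X_K\mid I_0\subseteq F\}$ form a basis. Put $E=\bigcap_{i\in I_0}E_i$. The part of $U$ over $p$ is empty if $p\notin E$, and has least element $F_p\cup I_0$ if $p\in E$. Hence $U$ is normal, and $\pi:\Min U\to E$ is a continuous bijection of compact Hausdorff spaces. The case $I_0=\emptyset$ gives $\Min X_K\cong K$.
\end{proof}

\section{The classification}\label{class}

\subsection{The three types}

\begin{definition}
A cover \emph{separates} two points if no member contains both. A stable invariant is of \emph{type I} if none of its covers separates two points. It is of \emph{type III} if one of its covers separates two points with a common upper bound. Otherwise it is of \emph{type II}.
\end{definition}

\begin{lemma}\label{types}
Let $C$ be stable.
\begin{enumerate}[(i)]
\item In type I, a non-empty compact $T_0$ space is $C$-compact if and only if it has a least element.
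\item In type II, a Priestley space $U$ is $C$-compact if and only if it is normal and $\Min U$ is $C$-compact. Moreover, every cover by two disjoint open sets is $C$-refinable.
\item In type III, every cover by two open sets is $C$-refinable.
\end{enumerate}
\end{lemma}

\begin{proof}
In a compact $T_0$ space $U$ every point lies above a closed point. If $x\neq y$ are closed points, every refinement of $\{U\setminus\{x\},U\setminus\{y\}\}$ separates them. So a $C$-compact space has at most one closed point in type I. In type II no two of its closed points have a common upper bound. A space with a least element is a member of each of its covers, which completes the proof of $(i)$. Lemma \ref{normal}$(i)$ gives the first claim of $(ii)$.

Now let a cover in $C$ of a space $Y$ separate $x$ and $y$, and let $\{A,B\}$ be an open cover of a space $Z$. Define $g:Z\to Y$ to be $x$ on $A\setminus B$ and $y$ on $B\setminus A$. If $A\cap B=\emptyset$, then $g$ is continuous. In type III we may assume that $x,y\leq z$, and we put $g=z$ on $A\cap B$. Then $g$ is again continuous, since the inverse image of an open set is one of $\emptyset$, $A\cap B$, $A$, $B$, $Z$. In both cases the inverse image of the given cover lies in $C$ and refines $\{A,B\}$.
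\end{proof}

\begin{theorem}\label{trichotomy}
Let $C$ be stable and let $(X,\cC)$ be a $C$-site. Then $\emptyset\in\cC$ if and only if the empty cover lies in $C$. The non-empty members of $\cC$ are
\begin{enumerate}[(i)]
\item in type I, the rooted members of $D(X)$;
\item in type II, the non-empty normal $U\in D(X)$ such that $\Min U$ is $C$-compact;
\item in type III, all the non-empty members of $D(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Everything except $(iii)$ follows from Proposition \ref{duality}$(i)$ and Lemma \ref{types}. In type III, condition (H) and Lemma \ref{types}$(iii)$ show that the basis $\cC$ is closed under binary unions.
\end{proof}

\begin{lemma}\label{trans}
Let $C$ be transitive.
\begin{enumerate}[(i)]
\item In type II every non-empty Stone space is $C$-compact. In type III every non-empty compact space is $C$-compact.
\item The product of two non-empty compact, $C$-compact spaces is $C$-compact.
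\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By Lemma \ref{types}, transitivity and induction, every non-empty finite disjoint cover is $C$-refinable in type II, and every non-empty finite cover is $C$-refinable in type III.

$(ii)$ Let $\cA$ be an open cover of $Z\times Z'$. By compactness, each $z\in Z$ has an open neighbourhood $O_z$, and $Z'$ has an open cover $\cB_z$, such that the sets $O_z\times B$ with $B\in\cB_z$ lie in members of $\cA$. By stability, the cover $(O_z\times Z')_{z}$ is $C$-refinable, and so is the restriction of $\cA$ to each of its members.
\end{proof}

\subsection{Finitary invariants}

The next lemma shows that a finitary invariant which handles all powers of one continuum handles every compact Hausdorff space.

\begin{lemma}\label{cube}
Let $C$ be finitary and stable. Suppose that some Priestley space $U$ is normal but not clean, and that $U^n$ is $C$-compact for all $n\geq1$. Then every non-empty compact Hausdorff space is $C$-compact.
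\end{lemma}

\begin{proof}
Take distinct minimal points $x,y$ in one component of $U$. Choose $A,B\in D(U)$ with $A\cup B=U$, $y\notin A$ and $x\notin B$. Fix $n$, and cover $U^n$ by the $2^n$ products whose factors are $A$ or $B$. This cover is the inverse image of a $C$-refinable cover of a finite poset $T$, along some $h:U^n\to T$.

The space $U^n$ is the cofiltered limit of the $n$-th powers of the finite quotients of $U$. As $T$ is finite, $h$ factors through $q^n$ for some surjective Priestley morphism $q:U\to S$ with $S$ finite. We may assume that $A=q^{-1}(A')$ and $B=q^{-1}(B')$ for upper sets $A',B'$ of $S$. Since $q^n$ is surjective, the cover of $S^n$ by products of $A'$ and $B'$ is the inverse image of the cover of $T$. So it is $C$-refinable.

The points $q(x)$ and $q(y)$ lie in one component of the finite space $S$. Connected finite spaces are path connected, so there is a path $\gamma:[0,1]\to S$ from $q(x)$ to $q(y)$. We have $\gamma(1)\notin A'$ and $\gamma(0)\notin B'$. Pulling back along $\gamma^n$, we obtain a $C$-refinable cover of $[0,1]^n$ no member of which meets two opposite faces.

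Now let $O_1,\dots,O_n$ be an open cover of a non-empty compact Hausdorff space $K$. Choose closed sets $F_i\subseteq O_i$ covering $K$, and continuous $f_i:K\to[0,1]$ equal to $0$ on $F_i$ and to $1$ outside $O_i$. Pull the cover of the cube back along $(f_1,\dots,f_n)$. A non-empty member of the result meets some $F_i$. It then contains no point where $f_i=1$, so it lies in $O_i$. Hence $(O_i)$ is $C$-refinable.
\end{proof}

\begin{proposition}\label{powers}
Let $C$ be finitary, stable and of type II, and let $(X,\cC)$ be a $C$-site. Suppose that $U^n$ is $C$-compact for all non-empty $U\in\cC$ and all $n\geq1$. Then the non-empty members of $\cC$ are exactly the non-empty normal members of $D(X)$.
\end{proposition}

\begin{proof}
The members of $\cC$ are normal by Theorem \ref{trichotomy}. If one of them is not clean, that theorem and Lemma \ref{cube} give the result.

Suppose that they are all clean, and let $U\in D(X)$ be normal and non-empty. By Lemma \ref{normal}$(iii)$, $U$ is clean. So we can partition $\Min U$ into finitely many non-empty clopen sets $P_j$, each contained in some $U_j\in\cC$ with $U_j\subseteq U$. The set $r^{-1}(P_j)$ is a normal member of $D(X)$. Its space of minimal points is $P_j$, a closed subspace of $\Min U_j$. By Lemma \ref{normal}$(ii)$ and Theorem \ref{trichotomy}, $r^{-1}(P_j)\in\cC$. By (H) and Lemma \ref{types}$(ii)$, $\cC$ is closed under binary disjoint unions. Hence $U\in\cC$.
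\end{proof}

We say that a category of coherent sites is \emph{closed under products} if, together with $(X,\cC)$ and $(X',\cC')$, it contains a site on $X\times X'$ which includes all $U\times U'$ with $U\in\cC$ and $U'\in\cC'$. We can now state the main result.

\begin{theorem}\label{eight}
\begin{enumerate}[(i)]
\item Let $C$ be finitary and transitive. Then $\cK_C$ is equal to exactly one of the eight categories $\cK_{C_i}$, $\cK_{C_i^+}$ $(1\leq i\leq4)$. For $i=1,2,3,4$, the non-empty $C$-compact Priestley spaces are respectively the rooted ones, the clean ones, the normal ones, and all of them.
\item Let $\cK$ satisfy the hypotheses of the method of \cite{OC12} for a finitary stable invariant $C$. If $C$ is transitive, or if $\cK$ is closed under products, then the duality for $\cK$ is the restriction to a full subcategory of one of the dualities in $(i)$.
\end{enumerate}
\end{theorem}

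\begin{proof}
$(i)$ By Proposition \ref{duality}, $\cK_C$ depends only on the class of $C$-compact Priestley spaces. Whether $\emptyset$ lies in this class is decided by the empty cover, so we consider non-empty spaces.

In type I the class consists of the rooted spaces, by Lemma \ref{types}. In type III it consists of all spaces, by Lemma \ref{trans}. In type II these two lemmas show that it contains the clean spaces and consists of normal ones. If it contains a space which is not clean, then it contains all normal spaces, by Lemmas \ref{trans}$(ii)$, \ref{cube} and \ref{types}$(ii)$.

The four classes are realized by $C_1,\dots,C_4$. Indeed, $C_1$ is of type I and $C_4$ is of type III. Both $C_2$ and $C_3$ are of type II. The $C_2$-compact compact Hausdorff spaces are the Stone spaces, while every compact Hausdorff space is $C_3$-compact.

The eight categories are distinct. The presence of $\emptyset$ distinguishes the $C_i$ from the $C_i^+$. Leaving $\emptyset$ aside, the two-point antichain with all its subsets is a site only for $i\geq2$. The poset $\{x,y<z\}$ with all its upper sets is a site only for $i=4$. The space $X_{[0,1]}$ with its normal clopen upper sets is a site for $i=3$ but not for $i=2$.

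$(ii)$ Either assumption implies the hypothesis on powers in Proposition \ref{powers}, the first by Lemma \ref{trans}$(ii)$ and the second by Proposition \ref{duality}$(i)$. By Theorem \ref{trichotomy} and Proposition \ref{powers}, there is then a single $C'$ among the eight invariants such that $\cC=D_{C'}(X)$ for all $(X,\cC)$ in $\cK$. Now apply Proposition \ref{duality}$(ii)$.
\end{proof}

\subsection{Arbitrary transitive invariants}

The proof of Theorem \ref{eight}$(i)$ used finitarity only in type II. So any transitive invariant of type I or III gives one of the categories with $i=1$ or $i=4$. For $C$ of type II, let $\cD(C)$ be the class of non-empty $C$-compact compact Hausdorff spaces. We characterize these classes by a condition reminiscent of the disconnectednesses of \cite{AW}.

\begin{definition}
A class $\cD$ of non-empty compact Hausdorff spaces is \emph{saturated} if it contains every non-empty compact Hausdorff space $K$ with the following property:
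\begin{quote}
$(\ast)$ \ for every non-degenerate subcontinuum $F\subseteq K$, there is a continuous map from an open neighbourhood of $F$ to a member of $\cD$ which is not constant on $F$.
\end{quote}
\end{definition}

\begin{theorem}\label{all}
The classes $\cD(C)$, for $C$ transitive of type II, are exactly the saturated classes. Two such invariants give the same category $\cK_C$ if and only if they have the same class $\cD(C)$ and agree on the empty cover.
\end{theorem}

\begin{proof}
\emph{The class $\cD(C)$ is saturated.} Let $K$ satisfy $(\ast)$ for $\cD(C)$, and let $\cA$ be an open cover of $K$. Call a closed set \emph{good} if it has an open neighbourhood on which $\cA$ restricts to a $C$-refinable cover. Points and the empty set are good. If the intersection of a chain of closed sets is good, then by compactness so is some member of the chain. So if $K$ is not good, there is a minimal closed set $F$ which is not good.

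There are an open $W\supseteq F$, a space $L\in\cD(C)$ and a continuous $g:W\to L$ which is not constant on $F$. This is $(\ast)$ if $F$ is connected; otherwise we take $L$ to be the two-point discrete space. Choose an open cover $\{O_1,O_2\}$ of $L$ such that neither closure $\overline{O_i}$ contains $g(F)$. By minimality, each $F\cap g^{-1}(\overline{O_i})$ is good, with a neighbourhood $W_i$, say. The set
\[
W'=W\setminus\bigcup_{i=1,2}\bigl(g^{-1}(\overline{O_i})\setminus W_i\bigr)
\]
is an open neighbourhood of $F$. Its cover by the two sets $W'\cap g^{-1}(O_i)$ is pulled back from $L$, so it is $C$-refinable. Since $W'\cap g^{-1}(O_i)\subseteq W_i$, transitivity shows that $F$ is good, a contradiction. Hence $K$ is good, that is, $\cA$ is $C$-refinable.

\emph{Every saturated class $\cD$ occurs.} Call a subcontinuum $F$ of a compact Hausdorff space $K$ \emph{inert} if every continuous map from an open neighbourhood of $F$ to a member of $\cD$ is constant on $F$. Let $C$ consist of the open covers $\cA$ of spaces $Z$ such that
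\begin{enumerate}[(a)]
\item any two points with a common upper bound lie in a common member of $\cA$;
\item for every inert $F\subseteq K$, every continuous map from an open neighbourhood of $F$ to $Z$ sends $F$ into a member of $\cA$.
\end{enumerate}
The empty cover may be kept or removed. Then $C$ is stable, and it contains every $C$-refinable cover. It is transitive, because the map in (b) can be restricted to the inverse image of a member containing the image of $F$. It is of type II, since it satisfies (a) and contains all two-member disjoint covers.

Members of $\cD$ are $C$-compact, by the definition of inert. Conversely, let $K\in\cD(C)$, and let $p\neq q$ lie in a subcontinuum $F$ of $K$. The cover $\{K\setminus\{p\},K\setminus\{q\}\}$ lies in $C$, so $F$ is not inert. Thus $K$ satisfies $(\ast)$, and $K\in\cD$.

\emph{The last assertion.} The class $\cD(C)$ and the empty cover determine $\cK_C$, by Lemma \ref{types}$(ii)$ and Proposition \ref{duality}. Conversely, suppose that $\cK_C=\cK_{C'}$ and $K\in\cD(C)$. By Proposition \ref{realize} and Lemma \ref{normal}, $D_C(X_K)$ is a basis containing $X_K$. This $C$-site is also a $C'$-site, so $X_K$ is $C'$-compact and $K\in\cD(C')$. The same site shows that $C$ and $C'$ agree on the empty cover.
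\end{proof}

\begin{corollary}\label{many}
Transitive invariants give at least $2^{\aleph_0}$ distinct categories $\cK_C$.
\end{corollary}

\begin{proof}
Cook \cite{Cook} constructed a non-degenerate metric continuum $H$ such that every continuous map from a subcontinuum of $H$ to $H$ is either constant or the inclusion (see also Appendix A of \cite{PT}). Choose pairwise disjoint non-degenerate subcontinua $H_1,H_2,\dots$ of $H$. For $T\subseteq\mathbb N$, let $C_T$ consist of the covers which satisfy (a) above and in which every continuous image of an $H_s$ with $s\in T$ lies in a member. Then $C_T$ is transitive of type II, and $H_t\in\cD(C_T)$ if and only if $t\notin T$.
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item By Corollary \ref{many}, finitarity cannot be omitted from Theorem \ref{eight}.
\item Stability cannot be omitted from Theorem \ref{trichotomy}. Let $\mathcal P$ be any isomorphism-closed class of Priestley spaces, and let $C$ consist of all open covers of members of $\mathcal P$. Then the members of $D(X)$ which lie in $\mathcal P$ form a $C$-site whenever they form a basis.
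\item We do not know whether Theorem \ref{eight}$(ii)$ holds when $C$ is not transitive and $\cK$ is not closed under products. Theorem \ref{trichotomy} still applies in that case.
\end{enumerate}
\end{remarks}

\section{Beyond coherent sites}\label{beyond}

By a \emph{site of finite type} we mean a sober space $X$ with a basis $\cC$ of compact open sets. Its \emph{patch space} is $X$ with the specialization order and the topology generated by the members of $\cC$ and their complements. It defines a \emph{Priestley context}, in the sense of \cite{OC12}, when the open upper sets of the patch space are exactly the open sets of $X$. Condition (H) makes sense for these sites. The proof of Proposition \ref{duality} shows that, for transitive $C$, it holds exactly when $\cC$ is the set of $C$-compact compact open sets.

\begin{theorem}\label{noncoherent}
For a transitive invariant $C$, the following conditions are equivalent.
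\begin{enumerate}[(i)]
\item $C$ is of type I.
\item Every site of finite type satisfying (H) defines a Priestley context.
\item Sites of finite type satisfying (H) are determined up to isomorphism by their patch spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $(i)$. By Lemma \ref{types}$(i)$, the non-empty members of $\cC$ have the form $\up k$. We use the familiar argument for the Lawson topology (III-1.6 of \cite{domains}). Let $V$ be an open upper set of the patch space and let $x\in V$. Then
\[
x\in\up k\setminus(U_1\cup\dots\cup U_n)\subseteq V
\]
for some $\up k,U_1,\dots,U_n\in\cC$. Since $k\leq x$, the point $k$ lies in no $U_j$. So $k\in V$ and $\up k\subseteq V$. This proves $(ii)$, and $(iii)$ follows because $X$ determines $\cC$.

Now let $C$ be of type II or III. Let $X$ be the discrete space $\mathbb N$. Let $X'=\mathbb N\cup\{a,b\}$ be its one-point compactification with the point at infinity doubled. Both spaces are sober and $T_1$, and both have a basis of non-empty open Stone subspaces. By Lemma \ref{trans}$(i)$, their $C$-compact compact open sets form sites satisfying (H). The sets $\mathbb N\cup\{a\}$ and $\mathbb N\cup\{b\}$ belong to the second site. So both patch spaces are countably infinite, discrete and trivially ordered. Since $X'$ is not discrete, $(ii)$ and $(iii)$ fail.
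\end{proof}

In type III one can restore a duality by adding a distinguished subset to a compactification of the patch space, as in the work of Bezhanishvili and Jansana \cite{BJ}.

\section{Examples}\label{ex}

\subsection{A Priestley-type duality for normal sites}

We call a monotone map $f:X\to Y$ \emph{locally flat} if, whenever $x,x'$ have a common upper bound and $y\leq f(x),f(x')$, there is $w\leq x,x'$ with $y\leq f(w)$. This is a form of Berry's stability condition \cite{Berry}.

\begin{theorem}\label{normaldual}
The category $\cK_{C_3}$ is dual to the category of Priestley spaces with a basis of normal sets and locally flat Priestley morphisms. It contains $\cK_{C_2}$ as a proper full subcategory.
\end{theorem}

\begin{proof}
For the first claim, by Proposition \ref{duality} and Theorem \ref{eight}, it suffices to show that a Priestley morphism $f:X\to Y$ between such spaces is locally flat if and only if $f^{-1}$ preserves normal sets.

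Let $f$ be locally flat and let $V\in D(Y)$ be normal. If $x,x'\in f^{-1}(V)$ have a common upper bound, then $f(x)$ and $f(x')$ have a common lower bound $y\in V$. The corresponding $w$ is a common lower bound of $x,x'$ in $f^{-1}(V)$.

Conversely, let $f^{-1}$ preserve normal sets, and let $x,x',y$ be as in the definition. For normal $V\ni y$, the closed sets $\dn x\cap\dn x'\cap f^{-1}(V)$ are non-empty. They are filtered, because the normal sets form a basis. Any point $w$ of their intersection satisfies $y\leq f(w)$.

If $X$ has a basis of clean sets, then its normal clopen upper sets are clean, by Lemma \ref{normal}$(iii)$. So $\cK_{C_2}\subseteq\cK_{C_3}$, and the inclusion is proper by Theorem \ref{eight}.
\end{proof}

For meet-semilattices both sides have elementary descriptions. A \emph{normal semilattice} is a meet-semilattice with $0$, equipped with a subcanonical topology generated by finite covers in which the empty family covers $0$, such that:
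\begin{quote}
(N) \ a finite family $(a_i)$ covers some element if and only if there is a finite family $(b_j)$ such that each $a_i$ is covered by the elements $a_i\wedge b_j$, and any $b_j,b_k$ (possibly equal) with $b_j\wedge b_k\neq0$ lie below a common $a_i$.
\end{quote}

\begin{corollary}
The category of normal semilattices and morphisms of sites is dual to the following category. Its objects are the closed subspaces $X$ of powersets $2^I$, ordered by inclusion, such that $x\cap y\in X$ whenever $x,y\in X$ have a common upper bound in $X$. Its arrows are the Priestley morphisms preserving these bounded meets.
\end{corollary}

\begin{proof}
We first check that (N) is (H) for $C_3$. If $(b_j)$ exists, then points $x\in b_j$ and $y\in b_k$ with a common upper bound lie in a common $a_i$, since that bound lies in $b_j\cap b_k$. Conversely, a $C_3$-refinable family $(a_i)$ is pulled back along a Priestley morphism $h$ from a $C_3$-refinable cover of a finite poset $S$. We obtain $(b_j)$ by writing each $h^{-1}(\up s)$, $s\in S$, as a finite union of members of the site.

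Let $(X,\cC)$ be a normal semilattice, and let $x,y\subseteq z$ be prime filters. Then $x\cap y$ is a filter. Let $U\in x\cap y$ be covered by sets $U_j\in\cC$. The points $x,y$ have a common lower bound in $U$, and it lies in some $U_j$. So $U_j\in x\cap y$, and $x\cap y$ is prime.

Conversely, let $X\subseteq2^I$ be as in the statement. A member of $D(X)$ is normal if and only if it is closed under bounded meets. So the normal sets are closed under finite intersections. They include the sets $\{x\mid i\in x\}$, and hence form a basis. Between such spaces, a monotone map is locally flat exactly when it preserves bounded meets.
\end{proof}

Normal semilattices include the disjunctively distributive lattices. They also include the completely normal distributive lattices (those for which each $\dn z$ in the spectrum is a chain), with their finite covers. A finite normal space is clean, so finite structures do not distinguish this duality from the disjunctive one.

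\subsection{A Priestley-type duality for disjunctively distributive lattices}

A \emph{disjunctively distributive lattice} is a meet-semilattice which has finite joins of pairwise disjoint elements, over which meets distribute. With the maps preserving finite meets and these joins, they form a category $\mathbf{DJLat}$. It is the category of those $C_2$-sites which are meet-semilattices (cf.\ section 5.3 of \cite{OC12}).

In this subsection $X$ is a Stone space with a closed partial order, and `open' and `closed' refer to the Stone topology. We do not assume the Priestley separation axiom. Call a non-empty closed set \emph{connected} if it is not the union of two non-empty closed sets with no comparabilities between them. For a Priestley space this is connectedness in the spectral topology. Let $\Con(X)$ be the set of connected closed sets, with the Vietoris topology. We say that $X$ has \emph{continuous connected meets} if every $F\in\Con(X)$ has a greatest lower bound $m(F)$, and $m:\Con(X)\to X$ is continuous.

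\begin{theorem}\label{hms}
The category $\mathbf{DJLat}$ is dual to the category of Stone spaces with a closed partial order and continuous connected meets, with the continuous monotone maps preserving these meets.
\end{theorem}

\begin{proof}
Let $X$ be the space of prime filters of a disjunctively distributive lattice, and let $F\in\Con(X)$. Then $\bigcap F$ is a filter not containing $0$. If it contains a disjoint join $a\vee b$, then $a$ and $b$ split $F$ into two closed sets with no comparabilities, so it contains $a$ or $b$. Hence $m(F)=\bigcap F$ exists. It is continuous in $F$, because $a\in\bigcap F$ is a clopen condition on $F$.

Conversely, let $X$ have continuous connected meets. Since the order is closed, two closed sets with no comparabilities have clopen neighbourhoods $W_1,W_2$ with no comparabilities. This has two consequences.

First, $\Con(X)$ is closed in the Vietoris space, and so compact.

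Second, let $G$ be clopen and $k\in G$. Call a clopen subset of $G$ a \emph{block} if it is both an upper and a lower set of $G$. Then the intersection of the blocks containing $k$ is connected. Indeed, suppose it splits into two parts, with neighbourhoods $W_1\ni k$ and $W_2$ as above. By compactness some block $N\ni k$ lies in $W_1\cup W_2$. Then $N\cap W_1$ is a block containing $k$, so the second part is empty.

Let $x\nleq y$. We shall find a clopen upper set, closed under $m$, which contains $x$ and not $y$. The Stone space $\dn x$ is a topological semilattice under $u\wedge v=m(\{u,v,x\})$. By \cite{HMS}, a Stone meet-semilattice with a top element is an algebraic lattice with its Lawson topology. So $x$ is a limit of elements $k\leq x$ for which $\up k\cap\dn x$ is clopen in $\dn x$. As $\dn y$ is closed, we can fix such a $k$ with $k\nleq y$. Then $\dn k\setminus\{k\}$ is closed. We claim that
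\begin{quote}
$(\dagger)$ \ for every open $O\supseteq\up k$ there is a clopen $G\supseteq\up k$ such that $\up G\subseteq O$, and $m(F)\in O$ for all connected closed $F\subseteq G$.
\end{quote}
Indeed, the set $\{F\in\Con(X)\mid m(F)\notin O\}$ is compact and contains no subset of $\up k$. So it contains no subset of some clopen neighbourhood $G$ of $\up k$. We may shrink $G$ into the open set $X\setminus\dn(X\setminus O)$, which contains $\up k$.

Apply $(\dagger)$ to $O=X\setminus(\dn y\cup(\dn k\setminus\{k\}))$, obtaining $G$. The intersection $F$ of the blocks of $G$ containing $k$ is connected and contains $\up k$. We have $m(F)\leq k$ and $m(F)\in O$, so $m(F)=k$ and $F=\up k$.

Now apply $(\dagger)$ to the open set $G$, obtaining $G_1$. By compactness, some block $U$ of $G$ containing $k$ lies in $G_1$. It is an upper set of $X$, because $\up U\subseteq G$. If $F'\subseteq U$ is connected and closed, then $m(F')$ lies in $G$ and below the points of $F'$, so it lies in $U$. Finally, $x\in U$ and $y\notin U$.

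Thus $X$ is a Priestley space. The members of $D(X)$ closed under $m$ separate the order and are closed under finite intersections, so they form a basis. They are exactly the clean members of $D(X)$, since a clopen upper set is closed under $m$ if and only if each of its components has a least element. By Proposition \ref{duality}, $X$ is the dual of a disjunctively distributive lattice.

It remains to identify the arrows. A Priestley morphism $f:X\to Y$ preserves connectedness. For clean $V\in D(Y)$, we have $m(f(F))\in V$ if and only if $F\subseteq f^{-1}(V)$. As the clean sets separate points, $f$ preserves $m$ if and only if each such $f^{-1}(V)$ is closed under $m$, that is, clean.
\end{proof}

\begin{remark}
Bounded binary meets would not suffice in Theorem \ref{hms}. The space $X_{[0,1]}$ has continuous bounded meets, given by intersection, but it is connected and has no least element.
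\end{remark}

\subsection{Other dualities}

\begin{enumerate}
\item \emph{Distributive lattices.} The invariant $C_4$ gives classical Priestley duality. For $C_4^+$ we get all Priestley spaces, with the morphisms under which non-empty clopen upper sets have non-empty inverse images. These are the morphisms with cofinal image.

\item \emph{Coherent posets.} The invariant $C_1^+$ gives the duality of \cite{OC12} for coherent posets and flat maps. The invariant $C_1$ gives its variant in which inverse images may be empty. The dual spaces are those with a basis of rooted sets, that is, the Lawson compact algebraic domains.

Here `basis' cannot be weakened to the separation axiom stated in section 5.1 of \cite{OC12}. Let $X$ consist of two convergent sequences $k_i\to\bot$ and $x_n\to x$, with $\bot$ least, $k_i<x$ for all $i$, and $k_i<x_n$ for $i\leq n$. The rooted clopen upper sets $\up k_i$ and $\{x_n\}$ separate the order. They do not belong to a basis of rooted sets, since $x$ is minimal in $\up k_1\cap\up k_2$ and $\up x=\{x\}$ is not open.

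\item \emph{Meet-semilattices.} If a site is a meet-semilattice not containing $\emptyset$, then its spectrum has a greatest point, so its non-empty normal sets are rooted. On meet-semilattices the eight dualities therefore reduce to six. They are the dualities for meet-semilattices, meet-semilattices with $0$, disjunctively distributive lattices, normal semilattices, distributive lattices with a top element, and bounded distributive lattices.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AW} A.~V. Arhangel'ski\u{\i} and R. Wiegandt, Connectednesses and disconnectednesses in topology, \emph{General Topology Appl.} 5 (1975), 9--33.
\bibitem{Berry} G. Berry, Stable models of typed $\lambda$-calculi, in \emph{Automata, Languages and Programming}, Lecture Notes in Comput. Sci. 62, Springer, 1978, 72--89.
\bibitem{BJ} G. Bezhanishvili and R. Jansana, Priestley style duality for distributive meet-semilattices, \emph{Studia Logica} 98 (2011), 83--122.
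\bibitem{OC11} O. Caramello, A topos-theoretic approach to Stone-type dualities, arXiv:1103.3493.
\bibitem{OC12} O. Caramello, Priestley-type dualities for partially ordered structures, arXiv:1203.2800.
\bibitem{Chen} R. Chen, A Gelfand duality for continuous lattices, arXiv:2301.05988.
\bibitem{Cook} H. Cook, Continua which admit only the identity mapping onto non-degenerate subcontinua, \emph{Fund. Math.} 60 (1967), 241--249.
\bibitem{domains} G. Gierz, K.~H. Hofmann, K. Keimel, J.~D. Lawson, M. Mislove and D.~S. Scott, \emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.
\bibitem{Hemelaer} J. Hemelaer, Grothendieck topologies on posets, arXiv:1811.10039.
\bibitem{HMS} K.~H. Hofmann, M. Mislove and A. Stralka, \emph{The Pontryagin Duality of Compact 0-Dimensional Semilattices and its Applications}, Lecture Notes in Math. 396, Springer, 1974.
\bibitem{HouShen} H. Hou and A. Shen, Stone duality of Lawson compact algebraic L-domain, arXiv:2602.12861.
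\bibitem{Diers} P.~T. Johnstone, A syntactic approach to Diers' localizable categories, in \emph{Applications of Sheaves}, Lecture Notes in Math. 753, Springer, 1979, 466--478.
\bibitem{stone} P.~T. Johnstone, \emph{Stone Spaces}, Cambridge University Press, 1982.
\bibitem{El} P.~T. Johnstone, \emph{Sketches of an Elephant: a Topos Theory Compendium}, Oxford University Press, 2002.
\bibitem{Priestley} H.~A. Priestley, Representation of distributive lattices by means of ordered Stone spaces, \emph{Bull. London Math. Soc.} 2 (1970), 186--190.
\bibitem{PT} A. Pultr and V. Trnkov\'a, \emph{Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories}, North-Holland, 1980.
\end{thebibliography}

\end{document}
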